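\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\seq{\subseteq}
\def\inv{^{-1}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\bF{\mathbf{F}}
\def\bU{\mathbf{U}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\KL{\operatorname{KL}}

\title[Polynomial Freiman--Ruzsa and normal subgroups]{A polynomial Freiman--Ruzsa theorem for normal subgroups of nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be any group of exponent $r$, and let $A\seq G$ be a finite set with $|AgA|\leq K|A|$ for all $g\in G$. We prove that $A$ is covered by $K^{O(\log r)}$ cosets of a normal subgroup of size at most $K^{O(\log r)}|A|$. The hypothesis is necessary up to polynomial factors, and the exponent has the optimal order. In particular, Marton's conjecture holds for conjugation-invariant sets in all groups of bounded exponent. The theorem also holds, with an absolute exponent, in all finite rational groups. As an application, we obtain a Bogolyubov-type lemma which produces a normal subgroup of polynomial index.
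\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite subset $A$ of an abelian group of exponent $r$, with $|A+A|\leq K|A|$, lies in a coset of a subgroup of size $O_{K,r}(|A|)$. This is Ruzsa's analogue of Freiman's Theorem \cite{Ruz}. Marton conjectured that the bounds become polynomial in $K$ if one allows several cosets. Her conjecture was proved by Gowers, Green, Manners, and Tao \cite{GGMT1,GGMT2}.

\begin{theorem}[\cite{GGMT2}]\label{thm:GGMT}
Suppose $G$ is an abelian group of exponent $r$, and $A\seq G$ is finite and nonempty, with $|A+A|\leq K|A|$. Then $A$ is covered by $(2K)^{O(r^3)}$ cosets of a subgroup of size at most $|A|$.
\end{theorem}

In nonabelian groups of bounded exponent, approximate subgroups are still close to subgroups, by work of Hrushovski \cite{Hru} and of Breuillard, Green, and Tao \cite{BGT}. Conant \cite{Con} showed that if $A$ is symmetric and $|A^3|\leq K|A|$, then $A$ is covered by $O_{K,r}(1)$ cosets of a subgroup contained in $A^4$. These proofs give no bounds. Conant raises the problem of finding efficient ones \cite[Section 9.1]{Con}, and also asks whether the subgroup can be chosen normal \cite[Remark 1.5]{Con}.

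In this paper we determine, with polynomial bounds, which sets are close to a normal subgroup. There is an obvious necessary condition. If $A$ is covered by $K$ cosets of a normal subgroup of size at most $K|A|$, then $|AgA|\leq K^3|A|$ for every $g\in G$. Accordingly, we say that a nonempty finite set $A\seq G$ has \textbf{skew doubling at most $K$} if
\[
|AgA|\leq K|A|\quad\text{for all }g\in G.
\]
In an abelian group this is the usual doubling condition. We will show that it is also sufficient, under an assumption on $G$ which is weaker than bounded exponent. We say that $G$ has \textbf{power width at most $r$} if, for all $g\in G$, every power of $g$ is a product of at most $r$ conjugates of $g^{\pm1}$. Throughout the paper $r\geq 2$, and implied constants without subscripts are absolute.

\begin{theorem}\label{thm:main}
Suppose $G$ is a group of power width at most $r$ (for example, of exponent at most $r$), and $A\seq G$ has skew doubling at most $K$. Then there is a finite normal subgroup $N$ of $G$ such that
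\begin{enumerate}[$(i)$]
\item $|N|\leq K^{O(\log r)}|A|$, and
\item $A$ is covered by $K^{O(\log r)}$ cosets of $N$.
\end{enumerate}
\end{theorem}

The group $G$ may be infinite, and nothing is assumed about its derived length or its composition factors. If $A$ is closed under conjugation then $|AgA|=|A^2|$. So we obtain Marton's conjecture for such sets.

\begin{corollary}\label{cor:normal}
Suppose $G$ is a group of exponent at most $r$, and $A\seq G$ is finite, nonempty, and closed under conjugation, with $|A^2|\leq K|A|$. Then $A$ is covered by $K^{O(\log r)}$ cosets of a normal subgroup of size at most $K^{O(\log r)}|A|$.
\end{corollary}

Recall that a finite group is \textbf{rational} if each element $g$ is conjugate to every generator of $\langle g\rangle$. Examples are symmetric groups, Weyl groups, and their direct products. These groups have unbounded exponent but bounded power width.

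\begin{corollary}\label{cor:rational}
Suppose $G$ is a finite rational group and $A\seq G$ has skew doubling at most $K$. Then $A$ is covered by $K^{O(1)}$ cosets of a normal subgroup of size at most $K^{O(1)}|A|$.
\end{corollary}

Our last application is of Bogolyubov--Ruzsa type: it finds the normal subgroup inside a product set. We write $A^g=g\inv Ag$.

\begin{theorem}\label{thm:Bog}
Suppose $G$ has power width at most $r$, and $A\seq G$ has skew doubling at most $K$. Then there are a normal subgroup $N$ of $G$ and elements $g_1,\ldots,g_m\in G$, with $m\leq(2+\log K)^{O_r(1)}$, such that
\[
|N|\geq K^{-O(\log r)}|A|\quad\text{and}\quad N\seq PP\inv,\quad\text{where }P=A^{g_1}\cdots A^{g_m}.
\]
In particular, if $G$ is finite and $|A|\geq\alpha|G|$, then this holds with $K=\alpha\inv$, and $[G:N]\leq\alpha^{-O(\log r)}$.
\end{theorem}

\begin{remark}\label{rem:compare}
We compare these statements with earlier work.
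\begin{enumerate}[$(1)$]
\item For a dense set $A$ in a finite group of bounded exponent, \cite[Theorem 1.2$(a)$]{Con} gives a normal subgroup of ineffectively bounded index inside $(AA\inv)^2$. A polynomial bound is impossible there, and the conjugates in Theorem \ref{thm:Bog} cannot be omitted (see Section \ref{sec:example}).
\item Skew doubling has been studied in finite simple groups, starting with Gill, Pyber, Short, and Szab\'o \cite{GPSS}. The Skew Product Theorem of Gill, Lifshitz, Pyber, and Szab\'o \cite{GLPS} says that if $A$ is a subset of a nonabelian finite simple group, with $|A|\geq2$, then either $|AA^g|\geq|A|^{3/2-\epsilon}$ for some $g$, or $O_\epsilon(1)$ conjugates of $A$ multiply to the whole group. Theorem \ref{thm:main} is a growth statement of the same kind for groups with many normal subgroups. It does not contain their theorem, since the groups $\mathrm{PSL}_n(q)$ have unbounded power width (see \cite[Example 1]{ST}).
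\item Conant and Terry \cite{CT} obtain polynomial bounds in nonabelian groups for sets of bounded VC-dimension. We know of no earlier polynomial bound in Corollary \ref{cor:normal}, even for $p$-groups.
\item We do not prove Marton's conjecture for \emph{all} sets of small tripling in groups of bounded exponent, where the subgroup need not be normal. Section \ref{sec:open} explains what is missing.
\end{enumerate}
\end{remark}

We now outline the proof. It works with Shannon entropy, and does not use Theorem \ref{thm:GGMT}. Conditioning destroys invariance under conjugation, so we study \emph{ensembles}, which are random probability measures on $G$ whose distribution is invariant. Following \cite{GGMT1}, we choose an ensemble which minimizes doubling plus a small multiple of the distance to $A$. A noncommutative form of the fibring inequality from \cite{GGMT1} shows that the entropy of its $j$-fold product grows only like $d\log j$, where $d$ is its doubling (Section \ref{sec:growth}). We must show that $d=0$.

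The arguments of \cite{GGMT1,GGMT2} finish by rearranging sums, which is not possible here. We proceed in three steps. First, we extract a conjugation-invariant random element $D$, for which even \emph{dependent} products of conjugates have small entropy (Section \ref{sec:normal}). Second, we take $k$ independent elements built from $D$, and resample them uniformly among the generating $k$-tuples of the subgroup they generate. A theorem of Nikolov and Segal \cite{NS} shows that this costs only $O(d\log(kr))$ entropy per coordinate. The new tuple is invariant under Nielsen moves, and conditioning on some of its coordinates produces something very close to a subgroup (Section \ref{sec:Nielsen}). This near-subgroup need not be close to its conjugates. Third, we repair this using an approximate version of Ball's convolution inequality (Section \ref{sec:Ball}). The result is an ensemble of doubling $O(d\log(kr)/\sqrt{k})$, which contradicts minimality for large $k$ unless $d=0$.

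\section{Definitions, main theorem, and corollaries}\label{sec:results}

Logarithms are natural. We write $H$ for Shannon entropy and $I$ for mutual information, and we use the chain rule and the data processing inequality without comment. Group elements will always take finitely many values, but we may condition on arbitrary random variables. See \cite{Tao} for background on entropy in additive combinatorics.

Let $G$ be a finite group, and let $\Phi$ be a group of automorphisms of $G$ containing the inner ones. A \textbf{$\Phi$-conjugate} of $g$ is an element $\phi(g)$ with $\phi\in\Phi$. The pair $(G,\Phi)$ has \textbf{power width at most $r$} if every power of any $g\in G$ is a product of at most $r$ $\Phi$-conjugates of $g^{\pm1}$.

A \textbf{law} is a probability measure on $G$. A \textbf{shift} is a map $g\mapsto x\phi(g)y$, with $x,y\in G$ and $\phi\in\Phi$. The shifts form a finite group, which acts on the simplex of laws.

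\begin{definition}\label{def:ens}
An \textbf{ensemble} $\bX$ is a Borel probability measure on the simplex of laws which is invariant under all shifts. The laws in its support are its \textbf{members}. A \textbf{realization} of $\bX$ is a pair $(X,S)$, where $S$ is a random law with distribution $\bX$, and $X\in G$ has conditional law $S$ given $S$. We set $H(\bX)=H(X\mid S)$.

The product $\bX\bY$ is the distribution of the convolution $S*T$, where $S$ and $T$ are independent with distributions $\bX$ and $\bY$. It is again an ensemble. We define
\[
\delta(\bX,\bY)=H(\bX\bY)-\tfrac12H(\bX)-\tfrac12H(\bY),\qquad\sigma(\bX)=\delta(\bX,\bX)=H(\bX^2)-H(\bX).
\]
\end{definition}

Since $H(\bX\bY)\geq\max\{H(\bX),H(\bY)\}$, we have $\delta\geq0$. Given random variables $X\in G$ and $R$, let $[X\mid R]$ be the ensemble obtained by applying an independent uniformly random shift to the conditional law of $X$ given $R$. We write $[X]$ if $R$ is constant.

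For a $\Phi$-invariant subgroup $N$, let $\bU_N$ be the ensemble of uniform laws on cosets of $N$. If $(X,S)$ realizes $\bX$ then $H(\bX\bU_N)=\log|N|+H(X\bmod N\mid S)$. Therefore
\begin{equation}\label{eq:split}
2\delta(\bX,\bU_N)=H(X\bmod N\mid S)+\big(H(\bX\bU_N)-H(\bX)\big),
\end{equation}
and both terms on the right are nonnegative.

We can now state the main theorem, which is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:ent}
Suppose $(G,\Phi)$ has power width at most $r$. Then there is $\Lambda=O(\log r)$, depending only on $r$, such that for any ensemble $\bX$ there is a $\Phi$-invariant subgroup $N\leq G$ with $\delta(\bX,\bU_N)\leq\Lambda\sigma(\bX)$.
\end{theorem}

In the remainder of this section we deduce the results of Section \ref{sec:intro}. In these deductions $G$ may be infinite.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first reduce to a finite group. Let $\Delta$ be the normal subgroup of $G$ consisting of the elements with finitely many conjugates, and let $A_0=A\cap a\Delta$ be a largest intersection of $A$ with a coset of $\Delta$. Neumann's separation lemma \cite{Neu} says that if a group acts with no finite orbits, then any finite set can be moved off any other. Apply it to the conjugation action on $G\setminus\Delta$. We get $g\in G$ such that $g(AA\inv\setminus\Delta)g\inv$ is disjoint from $A\inv A$.

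By Cauchy--Schwarz, the equation $a_1ga_2=a_3ga_4$ has at least $|A|^4/|AgA|\geq|A|^3/K$ solutions in $A$. Every solution has $a_3\inv a_1=ga_4a_2\inv g\inv$, and hence $a_3\inv a_1\in\Delta$. So there are at most $|A|^2|A_0|$ solutions, which gives $|A_0|\geq|A|/K$.

Set $B=a\inv A_0\seq\Delta$. The bound on power width implies that elements of $\Delta$ have finite order. By Dietzmann's lemma \cite[14.5.7]{Rob}, the conjugates of $B$ generate a finite normal subgroup $M$ of $G$. Let $\Phi$ be the group of automorphisms of $M$ induced by conjugation in $G$. Then $(M,\Phi)$ has power width at most $r$.

Let $X$ be uniform on $B$, and consider the ensemble $[X]$ on $M$. The convolution of two of its members is supported on a two-sided translate of some set $AgA$. So $\sigma([X])\leq\log(K|A|/|B|)\leq2\log K$. By Theorem \ref{thm:ent} and \eqref{eq:split}, there is $N\leq M$, normal in $G$, such that
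\[
H(X\bmod N)\leq4\Lambda\log K\quad\text{and}\quad\log|N|-\log|B|\leq4\Lambda\log K.
\]
The second inequality gives $(i)$. By the first, some coset of $N$ meets $A$ in a set $A_1$ of size at least $K^{-4\Lambda}|B|\geq K^{-4\Lambda-1}|A|$. If $A$ meets $t$ cosets of $N$, then $t|A_1|\leq|AA_1|\leq K|A|$. So $t\leq K^{4\Lambda+2}$.
\end{proof}

Corollary \ref{cor:normal} is a special case of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:rational}]
Modulo an odd prime power, every residue is a sum of two units and also a sum of three units. Modulo a power of $2$, every residue is a sum of two or three units. By the Chinese Remainder Theorem, every residue modulo any $n$ is a sum of two or three units. So a finite rational group has power width at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bog}]
By Theorem \ref{thm:main}, there are a finite normal subgroup $N_0$ and a subset $A_1\seq N_0$ of a left translate of $A$, such that $|N_0|\geq K^{-O(\log r)}|A|$ and $\beta:=|A_1|/|N_0|\geq K^{-O(\log r)}$. Choose $N\leq N_0$ normal in $G$, and $x\in N_0$, so as to maximize $|A_1\cap xN|/|N|^{1/2}$. Set $B=x\inv A_1\cap N$. Comparison with $N_0$ gives $|B|/|N|\geq\beta[N_0:N]^{1/2}$. Hence $|B|\geq\beta|N|$ and $|N|\geq\beta^2|N_0|$. By maximality, if $M\leq N$ is normal in $G$, then each coset of $M$ contains at most $[N:M]^{-1/2}|B|$ elements of $B$.

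We work in $N$, with $\Phi$ induced by $G$. Let $\bB$ be the ensemble of shifts of the uniform law on $B$. Set $\bY_j=\bB^{2^j}$ and $\kappa_j=\log|N|-H(\bY_j)$. Then $\sigma(\bY_j)=\kappa_j-\kappa_{j+1}$. Apply Theorem \ref{thm:ent} to $\bY_j$ to obtain $M\leq N$, and let $(Y,S)$ realize $\bY_j$. Every member of $\bB$, and so every member of $\bY_j$, has entropy at least $\frac12\log[N:M]$ modulo $M$. By \eqref{eq:split},
\begin{align*}
\kappa_j&=\log[N:M]+\log|M|-H(\bY_j)\\
&\leq2H(Y\bmod M\mid S)+H(\bY_j\bU_M)-H(\bY_j)\leq4\Lambda(\kappa_j-\kappa_{j+1}).
\end{align*}
So $\kappa_j$ decays geometrically, and $\kappa_0\leq\log\beta\inv$. Hence $\kappa_j<\log2$ for some $j$ with $m:=2^j\leq(2+\log K)^{O_r(1)}$. Some member of $\bY_j$ then has support $Q$ of size greater than $|N|/2$, so that $N=QQ\inv$. Finally, $Q$ lies in a product of $m$ two-sided translates of $A$. Such a product is a right translate of some set $A^{g_1}\cdots A^{g_m}$.
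\end{proof}

\section{Minimizers and logarithmic growth}\label{sec:growth}

From here until the end of Section \ref{sec:proof}, we fix a finite group $G$ and a group $\Phi$ as in Section \ref{sec:results}.

Suppose $(X,R)$ and $(Y,R')$ are independent. Since $\Phi$ contains the inner automorphisms, $H([X\mid R][Y\mid R'])$ is the average of $H(X\phi(Y)\mid R,R')$ over $\phi\in\Phi$. So if either of the two conditional laws has a $\Phi$-invariant distribution, then
\begin{equation}\label{eq:prod}
H([X\mid R][Y\mid R'])=H(XY\mid R,R').
\end{equation}

For independent $X,Y,Z\in G$, we have the Kaimanovich--Vershik inequality \cite{KV}
\begin{equation}\label{eq:KV}
H(XYZ)-H(YZ)\leq H(XY)-H(Y),
\end{equation}
which is a restatement of $I(X;XYZ)\leq I(X;XY)$. By averaging, it also holds for ensembles. It shows that the entropy of a $j$-fold independent product is concave in $j$.

\begin{lemma}\label{lem:basic}
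Let $\bX$, $\bY$, and $\bZ$ be ensembles.
\begin{enumerate}[$(a)$]
\item $\delta(\bX,\bZ)\leq\delta(\bX,\bY)+\delta(\bY,\bZ)$.
\item If $\sigma(\bX)=0$ then $\bX=\bU_N$ for some $\Phi$-invariant subgroup $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Conditioning on the middle factor, and using translation invariance, gives $H(\bX\bZ)\leq H(\bX\bY\bZ)$. Now apply \eqref{eq:KV}.

Part $(b)$. By continuity, $H(\mu*\nu)=H(\mu)=H(\nu)$ for all members $\mu$ and $\nu$. Fix $\nu$, and let $N=\{g:g\nu=\nu\}$. By strict concavity of entropy, the translates $x\nu$ with $x$ in the support of $\mu$ all coincide. So $\mu$ is supported on a left coset of $N$. Since $H(\mu)=H(\nu)\geq\log|N|$, it is uniform on that coset. This holds for every member $\mu$, and the claim follows from invariance under shifts.
\end{proof}

The space of ensembles is compact in the weak topology, and $\delta$ is continuous. So the minimizer in the next statement exists.

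\begin{proposition}\label{prop:growth}
Fix an ensemble $\bX_0$, an integer $J\geq1$, and $0<\eta\leq1/J$. Let $\bX$ minimize $\tau(\bX)=\sigma(\bX)+\eta\delta(\bX_0,\bX)$, and set $d=\sigma(\bX)$. Then:
\begin{enumerate}[$(a)$]
\item $d\leq\sigma(\bY)+\eta\delta(\bX,\bY)$ for every ensemble $\bY$;
\item $H(\bX^{2^J})\leq H(\bX)+2Jd$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part $(a)$ follows from $\tau(\bX)\leq\tau(\bY)$ and Lemma \ref{lem:basic}$(a)$.

For part $(b)$, write $h_j=H(\bX^j)$ and $s_j=\sigma(\bX^j)=h_{2j}-h_j$. Fix $j\geq1$, and take independent realizations $(X,S)$ of $\bX$ and $(Y,T)$ of $\bX^j$. Let $\bF$ be the distribution of the conditional law of $X$ given $(S,T,XY)$. It is invariant under shifts, because $(X,Y)$ may be replaced by $(x\phi(X)y,\,y\inv\phi(Y))$. So $\bF$ is an ensemble, and
\[
H(\bF)=h_1-(h_{j+1}-h_j).
\]

\vspace{5pt}
\noindent\emph{Claim}: $\sigma(\bF)\leq d+s_j-s_{j+1}$.

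\noindent\emph{Proof}: Take independent realizations $(X_i,S_i)$ of $\bX$ and $(Y_i,T_i)$ of $\bX^j$, for $i=1,2$. Set $\Omega=(S_1,S_2,T_1,T_2)$, $W=X_2Y_1$, and $P=X_1X_2Y_1Y_2=X_1WY_2$. Then
\[
h_2+h_{2j}=H(P\mid\Omega)+H(X_1X_2\mid P,\Omega)\geq h_{2j+2}+H(X_1X_2\mid P,W,\Omega).
\]
Given $(P,W,\Omega)$, the variables $X_1$ and $X_2$ are independent, since their joint mass function is proportional to
\[
S_1(x_1)T_2(W\inv x_1\inv P)\cdot S_2(x_2)T_1(x_2\inv W).
\]
The conditional law of $X_2$ is a function of $(S_2,T_1,W)$, and has distribution $\bF$. The conditional law of $X_1$ is the same function of $(S_1,WT_2,P)$. By translation invariance, $(WY_2,WT_2)$ is a realization of $\bX^j$ which is independent of $(X_1,S_1,S_2,T_1,W)$. So the two conditional laws are independent, each with distribution $\bF$. Thus $H(\bF^2)\leq h_2+h_{2j}-h_{2j+2}$, and subtracting $H(\bF)$ proves the claim.\hfill$\dashv$
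\vspace{5pt}

Conditioning reduces entropy, so $H(\bX_0\bF)\leq H(\bX_0\bX)$. Hence $\delta(\bX_0,\bF)\leq\delta(\bX_0,\bX)+\frac12(h_{j+1}-h_j)$. Together with $\tau(\bF)\geq\tau(\bX)$ and the claim, this gives
\[
s_{j+1}-s_j\leq\tfrac\eta2(h_{j+1}-h_j).
\]
Summing, we get $s_j\leq d+\frac\eta2(h_j-h_1)$ for all $j$. That is,
\[
h_{2j}-h_1\leq(1+\tfrac\eta2)(h_j-h_1)+d.
\]
By induction, $h_{2^J}-h_1\leq Jd(1+\eta/2)^J\leq2Jd$.
\end{proof}

\section{Dependent products of conjugates}\label{sec:normal}

In this section we fix an ensemble $\bX$, an integer $m\geq1$, and a real number $u\geq0$, such that
\begin{equation}\label{eq:slow}
H(\bX^{m^2+1})\leq h+u,\quad\text{where }h=H(\bX).
\end{equation}
Here and in the next two sections, $(X,S)$ denotes a realization of $\bX$ which is independent of all other variables in sight.

The members of $\bX$ need not be invariant under conjugation. Our first task is to find a single invariant law with similar size and growth.

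\begin{proposition}\label{prop:D}
There is a random variable $D\in G$, whose law is invariant under $\Phi$ and under inversion, with the following properties.
\begin{enumerate}[$(i)$]
\item $H(D)\geq h-u$.
\item If $W_j$ is a product of $j\leq m$ independent copies of $D$, then $H(XW_j\mid S)\leq h+2u$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\iota=H(\bX^{m+1})-H(\bX^m)$. By concavity, $\iota\leq u/m$. Take independent realizations $(V,R)$ of $\bX$ and $(Y,T)$ of $\bX^m$. Let $(V',Y')$ be a conditionally independent copy of $(V,Y)$ given $(R,T,VY)$. Since $VY=V'Y'$, we may set
\[
D=(V')\inv V=Y'Y\inv.
\]
The law of $D$ is $\Phi$-invariant because the construction is. It is invariant under inversion because the two copies can be exchanged. We have
\[
H(D)\geq H(V'\mid V,Y,R,T)=H(V\mid R,T,VY)=h-\iota,
\]
which proves $(i)$. Since $(V,R)$ is independent of $(Y,T)$, we also have
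\begin{equation}\label{eq:Dinfo}
I(D;Y,T)\leq I(V';Y,T\mid V,R)\leq H(V'\mid R)-H(V'\mid V,Y,R,T)=\iota.
\end{equation}

For $(ii)$, take independent copies $(D_i,Y_i,Y_i',T_i)$ of $(D,Y,Y',T)$, for $1\leq i\leq j$. Define
\[
E_i=(Y_1'\cdots Y_{i-1}')\,D_i\,(Y_1'\cdots Y_{i-1}')\inv.
\]
Conditionally on the first $i-1$ copies, $E_i$ has the law of $D$. So $E_1,\ldots,E_j$ are independent copies of $D$, and we may take $W_j=E_j\cdots E_1$. Since $D_iY_i=Y_i'$, we have
\[
W_jY_1\cdots Y_j=Y_1'\cdots Y_j'.
\]
Let $\Omega=(Y_i,T_i)_{i\leq j}$. Given $\Omega$, the tuples $(E_i)$ and $(D_i)$ determine each other. By \eqref{eq:Dinfo}, it follows that $H(E_1,\ldots,E_j\mid\Omega)\geq j(H(D)-\iota)$, and so $I(W_j;\Omega)\leq j\iota\leq u$. Therefore
\begin{align*}
H(XW_j\mid S)&\leq H(XW_j\mid S,\Omega)+u=H(XY_1'\cdots Y_j'\mid S,\Omega)+u\\
&\leq H(XY_1'\cdots Y_j'\mid S,T_1,\ldots,T_j)+u=H(\bX^{jm+1})+u\leq h+2u.\qedhere
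\end{align*}
\end{proof}

Invariance of $D$ lets us control products whose factors depend on each other in an arbitrary way.

\begin{lemma}\label{lem:dep}
Suppose $m=12kn^2$, where $k\geq1$ and $n\geq2$. Let $D_1,\ldots,D_{2k}$ be independent copies of $D$. Let $P$ be any random variable which is always a product of exactly $n$ $\Phi$-conjugates of elements of $\{D_1^{\pm1},\ldots,D_{2k}^{\pm1}\}$. Then $H(XP\mid S)\leq h+3u$.
\end{lemma}
\begin{proof}
Set $p=12kn$, so that $p+1\leq np=m$. Let $\nu_j$ be the law of $W_j$. For $z\in G$, let
\[
c(z)=\KL(z\nu_p\,\|\,\nu_{p+1})\in[0,\infty],
\]
where $\KL$ is the Kullback--Leibler divergence. The function $c$ is $\Phi$-invariant. By concavity and Proposition \ref{prop:D},
\[
\E\,c(D)=H(\nu_{p+1})-H(\nu_p)\leq\frac{H(\nu_{p+1})-H(\nu_1)}{p}\leq\frac{3u}{p}.
\]
Write $P=P_1\cdots P_n$ as in the statement, and let $\bar P=(P_1,\ldots,P_n)$. For each $i$ we have $c(P_i)\leq\sum_{j\leq 2k}(c(D_j)+c(D_j\inv))$. So $\E\,c(P_i)\leq12ku/p=u/n$.

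Take $V_1,\ldots,V_n$ with law $\nu_p$, independent of each other and of $\bar P$. Mutual information is at most the average divergence from any fixed reference law. Using the reference law $\nu_{p+1}^{\otimes n}$, we get
\[
I(\bar P;P_1V_1,\ldots,P_nV_n)\leq\sum_{i\leq n}\E\,c(P_i)\leq u.
\]
Moving each $V_i$ to the right, write $P_1V_1\cdots P_nV_n=PV$. Then $V$ is a product of conjugates of the $V_i$ by functions of $\bar P$. So $V$ has law $\nu_m$ and is independent of $\bar P$. Moreover, $H(XzV\mid S)=H(XV\mid S)$ for any fixed $z\in G$, since $zV$ and $Vz$ have the same law. Altogether,
\[
H(XP\mid S)\leq H(XPV\mid S)\leq H(XPV\mid S,\bar P)+u=H(XV\mid S)+u\leq h+3u.\qedhere
\]
\end{proof}

\section{Nielsen moves}\label{sec:Nielsen}

The following is the case $H=G$ of \cite[Theorem 1.2]{NS}. It is the only deep result that we use. It depends on the classification of finite simple groups, although it is elementary for nilpotent groups.

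\begin{theorem}[Nikolov--Segal]\label{thm:NS}
Let $\Gamma$ be a finite group with a symmetric generating set $\{y_1,\ldots,y_t\}$. Then $\Gamma'=\big([\Gamma,y_1]\cdots[\Gamma,y_t]\big)^{f}$ for some $f=O(t^3)$, where $[\Gamma,y]=\{[x,y]:x\in\Gamma\}$.
\end{theorem}

Assume now that $(G,\Phi)$ has power width at most $r$, and let $\Gamma=\langle g_1,\ldots,g_k\rangle\leq G$. Each element of $\Gamma$ has the form $g_1^{a_1}\cdots g_k^{a_k}\gamma$ with $\gamma\in\Gamma'$. Also, $[x,y]$ is a product of two conjugates of $y^{\pm1}$. So there is an absolute integer constant $C_0$ such that
\begin{equation}\label{eq:width}
\text{each element of $\Gamma$ is a product of at most $kr+C_0k^4$ $\Phi$-conjugates of the $g_i^{\pm1}$.}
\end{equation}
This is the only place where power width is used in the proof of Theorem \ref{thm:ent}.

\begin{proposition}\label{prop:ab}
Let $k\geq2$ be even, and set $n=2(kr+C_0k^4)$ and $m=12kn^2$. Suppose $\bX$ satisfies \eqref{eq:slow}. Then there are random variables $a,b\in G$ and $R\in G^{j}$, for some $j\geq0$, with the following properties.
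\begin{enumerate}[$(i)$]
\item The distribution of $(R,a,b)$ is $\Phi$-invariant. It is also the distribution of $(R,b,a)$, of $(R,a\inv,b)$, and of $(R,a,a\inv b)$.
\item $I(a;b\mid R)\leq16u/k$.
\item $H(a\mid R)\geq h-5u$ and $H(Xa\mid S,R)\leq h+3u$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $D_1,\ldots,D_{2k}$ be independent copies of the variable $D$ from Proposition \ref{prop:D}. Set $g_i=D_{2i-1}D_{2i}$ and $\Gamma=\langle g_1,\ldots,g_k\rangle$. Given these, choose $Z=(Z_1,\ldots,Z_k)$ uniformly among the $k$-tuples which generate $\Gamma$.

Partition $G^k$ according to the subgroup that a tuple generates. The law of $Z$ is obtained from that of $(g_1,\ldots,g_k)$ by averaging over each class. Hence
\[
H(Z)\geq H(g_1,\ldots,g_k)\geq kH(D)\geq k(h-u).
\]
The law of $Z$ is $\Phi$-invariant. It is also invariant under every bijection of $G^k$ which preserves the classes. This includes permuting coordinates, inverting a coordinate, and replacing $Z_{i'}$ by $Z_i\inv Z_{i'}$ for $i\neq i'$.

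By \eqref{eq:width}, $Z_1$ is a product of an even number, at most $n$, of $\Phi$-conjugates of the $D_i^{\pm1}$. Inserting factors $D_1D_1\inv$ makes this number exactly $n$. By Lemma \ref{lem:dep},
\begin{equation}\label{eq:Z1}
H(Z_1)\leq H(XZ_1\mid S)\leq h+3u.
\end{equation}

We finish with the pigeonhole argument known as correlation rounding (see, e.g., \cite{RT}). Let $e_j=H(Z_{j+1}\mid Z_1,\ldots,Z_j)$ for $0\leq j<k$. By exchangeability this sequence is nonincreasing. We have $e_0\leq h+3u$ and
\[
k(h-u)\leq H(Z)=\sum_{j<k}e_j\leq\tfrac k2(h+3u)+\tfrac k2e_{k/2}.
\]
So $e_{k/2}\geq h-5u$, and there is some $j<k/2$ with $e_j-e_{j+1}\leq16u/k$. Set $R=(Z_1,\ldots,Z_j)$, $a=Z_{j+1}$, and $b=Z_{j+2}$. Then $(i)$ holds by the invariances above, and $(ii)$ holds since $I(a;b\mid R)=e_j-e_{j+1}$. Finally, $(iii)$ follows from $e_j\geq e_{k/2}$ and \eqref{eq:Z1}.
\end{proof}

\section{Restoring invariance}\label{sec:Ball}

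Keep the setting of Proposition \ref{prop:ab}, and let $\epsilon=I(a;b\mid R)$. Given $R$, the variables $a$, $b$, and $a\inv b$ have the same law and are almost pairwise independent. So this law behaves like a subgroup. However, $\sigma([a\mid R])$ involves two independent values of $R$, and may be much larger than $\epsilon$.

For genuine subgroups, the passage to a nearby normal subgroup is the subject of the Schlichting--Bergman--Lenstra theorem \cite{Sch,BL}. We need an approximate version with linear losses. We obtain it from an idea of Ball \cite{Ball}: extremizers of a Brascamp--Lieb inequality are closed under convolution. Bennett and Jeong \cite{BJ} used this idea for finite abelian groups.

For a law $\mu$, define
\[
F(\mu)=H(Ya\mid R),
\]
where $Y$ has law $\mu$ and is independent of $(R,a,b)$. We also write $F(Y)$ for $F(\mu)$. The function $F$ is continuous and invariant under left translation. By Proposition \ref{prop:ab}$(i)$, it is also invariant under $\Phi$, and hence under all shifts.

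\begin{lemma}\label{lem:Ball}
Let $Y$, $Y'$, and $(R,a,b)$ be independent, and set $P=YY'$. Then
\[
F(P)+H(Y'a\mid P,R)\leq F(Y)+F(Y')+2\epsilon.
\]
\end{lemma}
\begin{proof}
All entropies and informations in this proof are conditional on $R$, which we omit. Set $W=Y'a$ and $V=a\inv b$. Note that $I(a;V)=\epsilon$.

First, $I(W;b\mid P)\leq I(Y',a;b\mid P)=\epsilon$. So $H(W\mid P)\leq H(W\mid P,b)+\epsilon\leq H(W\mid Pb)+\epsilon$. Since $F(P)=H(Pb)$ and $F(Y')=H(W)$, this yields
\[
F(P)+H(W\mid P)\leq H(W,Pb)+\epsilon=F(Y')+H(Pb\mid W)+\epsilon.
\]
Next, $H(Pb\mid W)=H(Pb\mid W,a)+I(a;Pb\mid W)$. For the first term, invariance of $F$ under right translation gives
\[
H(Pb\mid W,a)=H(YY'b\mid Y',a)\leq H(YY'b\mid Y')=F(Y).
\]
For the second term, we have $Pb=YWV$, and $Y$ is independent of $(a,W,V)$. So
\[
I(a;Pb\mid W)\leq I(a;V\mid W)\leq I(a,Y';V)=\epsilon.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Y}
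For any integer $q\geq1$, there is an ensemble $\bY$ such that
\[
\sigma(\bY)\leq\frac{44u}{q}+4q\epsilon\quad\text{and}\quad\delta(\bX,\bY)\leq36u.
\]
\end{proposition}
\begin{proof}
For $0\leq i\leq q$, set $\lambda_i=\frac14+\frac{i}{2q}$. Let $\mu_i$ be a law which minimizes
\[
f_i(\mu)=F(\mu)-\lambda_iH(\mu).
\]

We first locate these minimizers. The random law $S$ satisfies $\E F(S)=H(Xa\mid S,R)\leq h+3u$ and $\E H(S)=h$. So $f_i(\mu_i)\leq(1-\lambda_i)h+3u$. Writing $H(\mu_i)=h+t$, we obtain
\[
\max\{h+t,\,h-5u\}\leq F(\mu_i)\leq h+\lambda_it+3u.
\]
Since $\frac14\leq\lambda_i\leq\frac34$, it follows that
\begin{equation}\label{eq:range}
h-32u\leq H(\mu_i)\leq h+12u\quad\text{and}\quad F(\mu_i)\leq h+12u.
\end{equation}
So we may fix $i<q$ with $H(\mu_{i+1})-H(\mu_i)\leq44u/q$.

Let $Y$ and $Y'$ be independent, and suppose that their laws are shifts of $\mu_i$. Both laws minimize $f_i$. Let $\pi$ be the law of $P=YY'$, and let $\rho$ be the conditional law of $Y'$ given $P$. Then $H(\pi)+\E H(\rho)=H(Y)+H(Y')$ and $\E F(\rho)=H(Y'a\mid P,R)$. By Lemma \ref{lem:Ball},
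\[
f_i(\pi)+\E f_i(\rho)\leq2f_i(\mu_i)+2\epsilon.
\]
As $f_i(\rho)\geq f_i(\mu_i)$, we deduce that $f_i(\pi)\leq f_i(\mu_i)+2\epsilon\leq f_i(\mu_{i+1})+2\epsilon$. On the other hand, $f_{i+1}(\mu_{i+1})\leq f_{i+1}(\pi)$. Since $f_i-f_{i+1}=H/2q$, adding these two inequalities gives
\begin{equation}\label{eq:pi}
H(\pi)\leq H(\mu_{i+1})+4q\epsilon\leq H(\mu_i)+\frac{44u}{q}+4q\epsilon.
\end{equation}

Now let $Y$ have law $\mu_i$, and set $\bY=[Y\inv]$. The members of $\bY$ are the images under inversion of the shifts of $\mu_i$. So \eqref{eq:pi} gives the required bound on $\sigma(\bY)$.

Finally, let $\bA=[a\mid R]$. By \eqref{eq:prod} and Proposition \ref{prop:ab}$(i)$,
\[
H(\bX\bA)=H(Xa\mid S,R)\quad\text{and}\quad H(\bA\bY)=H(aY\inv\mid R)=H(Ya\inv\mid R)=F(\mu_i).
\]
By Proposition \ref{prop:ab}$(iii)$ and \eqref{eq:range}, we have $\delta(\bX,\bA)\leq\frac{11}{2}u$ and $\delta(\bA,\bY)\leq\frac{61}{2}u$. So $\delta(\bX,\bY)\leq36u$ by Lemma \ref{lem:basic}$(a)$.
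\end{proof}

\section{Proof of Theorem \ref{thm:ent}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
Given an integer $J\geq1$, set
\[
\eta=\frac1{200J},\quad q=400J,\quad k=2q^2,\quad n=2(kr+C_0k^4),\quad m=12kn^2.
\]
Then $m^2+1=O(r^4J^{36})$. So we may fix $J=O(\log r)$, depending only on $r$, such that $m^2+1\leq2^J$.

Let $\bX_0$ be the given ensemble. Let $\bX$ minimize $\tau(\bX)=\sigma(\bX)+\eta\delta(\bX_0,\bX)$, and set $d=\sigma(\bX)$. By Proposition \ref{prop:growth}$(b)$, condition \eqref{eq:slow} holds with $u=2Jd$. Proposition \ref{prop:ab} then provides $(R,a,b)$ with $\epsilon\leq16u/k=8u/q^2$. By Proposition \ref{prop:Y}, there is an ensemble $\bY$ with $\sigma(\bY)\leq76u/q$ and $\delta(\bX,\bY)\leq36u$. Now Proposition \ref{prop:growth}$(a)$ gives
\[
d\leq\frac{76u}{q}+36\eta u=\frac{38}{100}d+\frac{36}{100}d.
\]
Hence $d=0$. By Lemma \ref{lem:basic}$(b)$, we have $\bX=\bU_N$ for a $\Phi$-invariant subgroup $N$. Finally,
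\[
\eta\delta(\bX_0,\bU_N)=\tau(\bX)\leq\tau(\bX_0)=(1+\eta)\sigma(\bX_0).
\]
So the theorem holds with $\Lambda=200J+1$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Quantitative bounds}
The exponent $O(\log r)$ in Theorem \ref{thm:main} cannot be improved. Let $p$ be a large prime, let $\ell=\lceil\sqrt p\,\rceil$, and consider $A=\{0,\ldots,\ell-1\}^n$ in $(\Z/p\Z)^n$. This set has doubling at most $K=2^n$. A coset of a subgroup of dimension $t$ contains at most $\ell^t$ points of $A$. So if the theorem holds for $A$ with exponent $c$, then for some $t$ we have
\[
p^t\leq2^{cn}\ell^n\quad\text{and}\quad\ell^{n-t}\leq2^{cn}.
\]
If $t\geq3n/4$ then the first inequality forces $c=\Omega(\log p)$, and otherwise the second does.

\subsection{Normal subgroups inside product sets}\label{sec:example}
The following elementary example, which may well be known, explains the form of our conclusions. Let $Q=(\Z/2\Z)^k$, and let $G=(\Z/2\Z)^Q\rtimes Q$. This group has exponent $4$. Let $A$ be the subgroup of $(\Z/2\Z)^Q$ on which one fixed coordinate vanishes. Then $A$ has density $\alpha=2^{-k-1}$ and skew doubling at most $2$, but it contains no nontrivial normal subgroup of $G$.

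So a normal subgroup inside any power of $AA\inv$ has index $|G|\geq2^{1/(2\alpha)}$. This shows that conjugates are needed in Theorem \ref{thm:Bog}. It also shows that the subgroup in \cite[Corollary 1.4$(a)$]{Con} cannot be taken normal in $G$. The same set has VC-dimension $1$. If it differs from a union of cosets of a normal subgroup $N$ in at most $|A|/4$ elements, then more than half of some coset of $N$ lies in $A$, and so $N\leq A$. Thus the example also rules out the normal subgroup of polynomial index conjectured by Alon, Fox, and Zhao \cite{AFZ} (in the form recalled in \cite[Remark 1.7]{Con}).

\subsection{Skew doubling vs.\ small tripling}\label{sec:open}
It is natural to conjecture that any set of tripling at most $K$, in a group of exponent $r$, is covered by $K^{O_r(1)}$ cosets of a subgroup of size at most $K^{O_r(1)}|A|$. Theorem \ref{thm:main} proves this whenever $A$ has skew doubling $K^{O_r(1)}$ inside $\langle A\rangle$, but we have not proved it in general. The main obstacle is Lemma \ref{lem:dep}. The bound \eqref{eq:width} counts conjugates of the generators, and the conjugating elements may be very long words. Without invariance under conjugation, we have no useful bound on the entropy of such a product.

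\end{document}
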